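\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ma}{\mathcal{M}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Ra}{\mathcal{R}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\tv}{\mathrm{tv}}
\newcommand{\Qo}{\overline{Q}}

\begin{document}

\title{Sharp and time uniform Laurent expansions\\ for Feynman-Kac particle models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Del Moral, Patras and Rubenthaler expanded the law of $q$ particles of an $N$-particle Feynman-Kac model in powers of $1/N$, for a fixed order, block size and time horizon. We determine the size of the remainder in all these parameters at once. For every $q\leq N$, the remainder of order $m$ is at most $(C\tau(q+m)^2/(mN))^m$ in total variation, where $\tau$ is the forgetting time of the limiting semigroup. It is at most $(C\tau(q+m)/N)^m$ when the last mutation has a square integrable density. Both bounds are uniform in time for stable models, and both are attained, up to the value of $C$. The full series may diverge, but a suitable truncation has an exponentially small error, even for blocks of size proportional to $N$. For the unnormalized measures, we resum the forest polynomial into two series that converge for $N>C\tau q$, whatever the time horizon.
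\\
{\em Mathematics Subject Classification:} Primary: 47D08, 60K35, 65C35; Secondary: 41A60, 60C05, 65C05.
\end{abstract}

\tableofcontents

\section{Introduction and statement of the main results}

\subsection{Introduction}

Feynman-Kac particle models approximate a weighted Markov evolution by a population of $N$ individuals subject to mutation and selection. They are used as particle filters in signal processing, as diffusion Monte Carlo methods in quantum chemistry, and as splitting methods in rare event analysis. The book~\cite{fk} gives a general account. Selection makes the individuals biased and dependent. Both effects are recorded in the law $\PP^N_{n,q}$ of a block of $q$ individuals at time $n$.

Del Moral, Patras and Rubenthaler proved two expansion theorems for these models~\cite[Theorems 1.2 and 1.3]{dpr}. The first expresses an unnormalized version $\QQ^N_{n,q}$ of the block distribution as a polynomial in $1/N$, with coefficients indexed by forests. The second states that $\PP^N_{n,q}$ has an expansion in $1/N$ at any order $m$. Its remainder is controlled for fixed $n$, $q$ and $m$. This leaves open whether the expansion is useful for long runs or for large blocks, and whether it converges.

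Later work on these models is mostly concerned with the first order. The classical propagation of chaos bounds are of order $q^2/N$ in total variation and $q/N$ in relative entropy; see~\cite[Chapter 8]{fk} and~\cite{ddp}. Two-sided bounds of order $n/N$ are given in~\cite{cdj}. For large blocks, a time uniform total variation bound of order $\sqrt{q/N}$ is obtained in~\cite{klsv} under strong mixing. At higher orders, the closest work is that of Del Moral, Kohn and Patras~\cite{dkp}, written mainly for models with a frozen trajectory. Their non asymptotic expansions are in powers of $c(n)/N$, with $c(n)$ linear in $n$ for stable models. The long time behavior of the unnormalized measures has been studied through second moments~\cite{cdg,wl}, and through a lognormal limit when $n$ is proportional to $N$~\cite{bdd}.

Sharper rates are known for mean field diffusions. Lacker~\cite{lacker} discovered that the relative entropy is of order $(q/N)^2$. This was made uniform in time in~\cite{llf}, and extended to non pairwise interactions in~\cite{al}. Hess-Childs and Rowan~\cite{hr} proved an $\LL_2$ expansion with remainder $Ce^{Ct}(q/N)^m$ at time $t$, for $q\leq C^{-1}e^{-Ct^2}N^{2/3}$, where $C$ depends on $m$. These results do not cover selection mechanisms, but they suggested the form of our $\LL_2$ estimate.

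The present article bounds the remainder of the expansion of $\PP^N_{n,q}$ for all values of $n$, $m$ and $q\leq N$, under the hypotheses of~\cite{dpr}, and shows that the bound is optimal. The time horizon is replaced by a forgetting time. With a square integrable mutation density we obtain the rate $(q/N)^m$, uniformly in time for stable models and for blocks of size proportional to $N$. We also give a time uniform version of the expansion of $\QQ^N_{n,q}$. We do not know of earlier results of this kind for Feynman-Kac models. This includes the first order rates $q/N$ in total variation and $(q/N)^2$ in entropy for all $q\leq N$.

In~\cite{dpr}, normalized measures are deduced from unnormalized ones. The relative mass of the latter typically has a first order term of size $nq^2/N$, so that our bounds would require large cancellations along that route. We work instead with holomorphic functions on a complex neighborhood of the set of probability measures. Complex neighborhoods that are contracted by a positive operator were used by Rugh~\cite{rugh}, and weak error expansions for functions of a measure were developed for diffusions in~\cite{cst}. The unnormalized measures are treated separately, by the polymer method of statistical mechanics~\cite{gk,kp,dob}.

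The rest of the article is organized as follows. Sections~\ref{secfk} and~\ref{secpart} describe the models, and section~\ref{secmain} states the three main theorems.

Section~\ref{secP} deals with the block distributions. We expand one sampling step in section~\ref{secsample}, compose the steps in section~\ref{seclaurent}, and pass to blocks of any size in section~\ref{seccorr}.

Section~\ref{secQ} deals with the unnormalized measures, and can be read independently.

Section~\ref{seclow} contains the lower bounds, and ends with a list of propagation of chaos estimates.

\subsection{Feynman-Kac semigroups, and their forgetting time}\label{secfk}

For a measurable space $E$, we write $\Pa(E)$ for the set of probability measures on $E$. Signed or complex measures carry the norm $\|\mu\|_{\tv}=\sup_{|f|\leq1}|\mu(f)|$. Integral operators act on functions to their right and on measures to their left, and carry the norm $\|K\|=\sup_x\|K(x,\cdot)\|_{\tv}$. We set $[q]=\{1,\ldots,q\}$.

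A model consists of measurable spaces $(E_p)_{p\geq0}$, a distribution $\eta_0\in\Pa(E_0)$, Markov transitions $M_p$ from $E_{p-1}$ into $E_p$, and measurable potentials $G_p$ on $E_p$. As in~\cite{dpr}, we assume that
$$
0<\inf G_p\leq\sup G_p<\infty .
$$
We set $Q_p(x,dy)=G_{p-1}(x)M_p(x,dy)$ and $Q_{p,l}=Q_{p+1}\cdots Q_l$, with $Q_{p,p}=I$. The Feynman-Kac measures are $\gamma_l=\eta_0Q_{0,l}$ and $\eta_l=\gamma_l/\gamma_l(1)$. We also use the normalized objects
$$
\Qo_{p,l}=\frac{\gamma_p(1)}{\gamma_l(1)}\,Q_{p,l},\qquad H_{p,l}=\Qo_{p,l}(1),\qquad
\Phi_{p,l}(\mu)=\frac{\mu\Qo_{p,l}}{\mu(H_{p,l})},
$$
and we abbreviate $\Qo_{p-1,p}$ and $\Phi_{p-1,p}$ to $\Qo_p$ and $\Phi_p$. Both $\Qo_{p,l}$ and $\Phi_{p,l}$ are semigroups that send $\eta_p$ to $\eta_l$.

Throughout the article, $n\geq1$ denotes the time horizon.

\begin{defi}
We set
$$
g=\max_{0\leq p\leq l\leq n}\frac{\sup H_{p,l}}{\inf H_{p,l}}
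\quad\mbox{and}\quad
\beta_{p,l}=\sup_{\mu,\mu'\in\Pa(E_p)}\|\Phi_{p,l}(\mu)-\Phi_{p,l}(\mu')\|_{\tv}.
$$
The forgetting time $\tau$ is the smallest integer $t\geq1$ such that
\begin{equation}\label{deftau}
\beta_{p,l}\leq(20g)^{-2}\quad\mbox{whenever}\quad 1\leq p\leq l\leq n\quad\mbox{and}\quad l-p\geq t .
\end{equation}
Finally, we set $\Lambda=2^{30}g^6\tau$.
\end{defi}

Condition (\ref{deftau}) is empty for $t=n$. Thus every model has $g<\infty$ and $\tau\leq n$.

We call a model stable if $g$ and $\tau$ are bounded uniformly in $n$. Suppose for instance that $M_p(x,\cdot)\geq\varepsilon M_p(y,\cdot)$ and $G_p(x)\leq rG_p(y)$ for some $\varepsilon>0$, $r<\infty$, and all $p,x,y$. Then $g\leq r/\varepsilon$, and $\beta_{p,l}\leq2(1-\varepsilon^2)^{l-p}$ by~\cite[Proposition 4.3.6]{fk}, so that the model is stable. The path space version of this model, which describes genealogical trees, has the same constant $g$. Its constant $\Lambda$ is therefore at most linear in $n$. We have not tried to optimize the power of $g$ or the numerical constants.

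In the proofs, time is cut into $d=\lceil n/\tau\rceil$ periods by the dates
\begin{equation}\label{periods}
t_0=0\quad\mbox{and}\quad t_s=n-(d-s)\tau\quad\mbox{for}\quad s\in[d].
\end{equation}
The first period has length $t_1\in[1,\tau]$. The others have length $\tau$, and (\ref{deftau}) applies to them.

\subsection{Mean field particle models, and their block distributions}\label{secpart}

The particle model is the Markov chain $\xi_p=(\xi^i_p)_{i\in[N]}\in E_p^N$ defined as follows. Given the past, the variables $\xi^i_p$ are independent with common law $\nu^N_p$, where
$$
\nu^N_0=\eta_0,\qquad \nu^N_{p+1}=\Phi_{p+1}(\eta^N_p),\qquad \eta^N_p=\frac1N\sum_{i=1}^N\delta_{\xi^i_p}.
$$
The unnormalized particle measure is $\gamma^N_n=\eta^N_n\prod_{p<n}\eta^N_p(G_p)$. For $q\leq N$, the two measures studied in~\cite{dpr} are
$$
\PP^N_{n,q}=\mbox{\rm Law}(\xi^1_n,\ldots,\xi^q_n)=\EE\left((\nu^N_n)^{\otimes q}\right)
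\quad\mbox{and}\quad
\QQ^N_{n,q}=\EE\left((\gamma^N_n)^{\otimes q}\right).
$$
We keep the differential notation of that article.

\begin{defi}
Given a sequence $\Theta^N$ of measures, or of linear operators, and coefficients $(\partial^k\Theta)_{k\geq0}$ that do not depend on $N$, we define $\partial^m\Theta^N$ by the formula
$$
\Theta^N=\sum_{0\leq k<m}\frac1{N^k}\,\partial^k\Theta+\frac1{N^m}\,\partial^m\Theta^N .
$$
A sequence of measures is differentiable up to any order if the coefficients can be chosen so that $\sup_N\|\partial^m\Theta^N\|_{\tv}<\infty$ for every $m$.
\end{defi}

In that case $\partial^m\Theta^N=\partial^m\Theta+N^{-1}\partial^{m+1}\Theta^N$ converges to $\partial^m\Theta$, so that the coefficients are unique. In particular, the measures $\partial^k\PP_{n,q}$ below are the ones described by colored forests in~\cite{dpr}.

Part of our results uses the following condition on the last mutation.
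\begin{itemize}
\item[$(M)$] We have $M_n(x,dy)=\kappa(x,y)\,\eta_n(dy)$ for a jointly measurable function $\kappa$ such that
$$
\chi^2:=\sup_x\int\kappa(x,y)^2\,\eta_n(dy)<\infty .
$$
\end{itemize}
Notice that $\chi\geq1$. If $M_n$ has a jointly measurable density with respect to a $\sigma$-finite measure, and $M_n(x,\cdot)\geq\varepsilon M_n(y,\cdot)$, then $(M)$ holds with $\chi^2\leq1/\varepsilon$. For a measure $\Theta$ on $E_n^q$, we write $\|\Theta\|_2$ for the $\LL_2(\eta_n^{\otimes q})$ norm of its density with respect to $\eta_n^{\otimes q}$. It dominates $\|\Theta\|_{\tv}$.

\subsection{Time uniform expansion formulas}\label{secmain}

Our main result concerns the block distributions.

\begin{theo}\label{thP}
The sequence $\PP^N_{n,q}$ is differentiable up to any order, with $\partial^0\PP_{n,q}=\eta_n^{\otimes q}$. For any $m\geq1$ and any $1\leq q\leq N$, we have
\begin{equation}\label{mainA}
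\Big\|\PP^N_{n,q}-\sum_{0\leq k<m}\frac1{N^k}\,\partial^k\PP_{n,q}\Big\|_{\tv}\leq\left(\frac{300\,\Lambda\,(q+m)^2}{m\,N}\right)^m .
\end{equation}
Under condition $(M)$, we also have
\begin{equation}\label{mainB}
\Big\|\PP^N_{n,q}-\sum_{0\leq k<m}\frac1{N^k}\,\partial^k\PP_{n,q}\Big\|_{\tv}\leq\left(\frac{300\,\chi^2\Lambda\,(q+m)}{N}\right)^m ,
\end{equation}
and (\ref{mainB}) holds for the stronger norm $\|\cdot\|_2$ as soon as $N\geq150\,\chi^2\Lambda\,q$.
\end{theo}

The forest polynomial for $\QQ^N_{n,q}$ is exact, but its $k$-th coefficient typically has relative size $n^k$. Its truncations are then informative only for $n\ll N$. The next theorem confines all the growth in time to a scalar factor.

\begin{theo}\label{thQ}
For any $q\geq1$, there are real numbers $a_k$ and signed measures $\theta_k$ of null mass, which do not depend on $N$, such that for any $N>\Lambda q$
\begin{equation}\label{mainQ}
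\QQ^N_{n,q}=\gamma_n(1)^q\,\exp\Big(\sum_{k\geq1}\frac{a_k}{N^k}\Big)\Big(\eta_n^{\otimes q}+\sum_{k\geq1}\frac{\theta_k}{N^k}\Big).
\end{equation}
Both series converge absolutely, and
$$
|a_k|\leq\frac{nq}{\tau}\,(\Lambda q)^k,\qquad
\|\theta_k\|_{\tv}\leq\left(\frac{2\Lambda\,q\,(q+k)}{k}\right)^k .
$$
\end{theo}

The coefficients $a_k$ and $\theta_k$ are obtained from the forest coefficients $\partial^j\QQ_{n,q}$, $j\leq k$, by a formal logarithm and a formal division.

Since $\tau\leq n$, the last theorem shows that the joint dependence of (\ref{mainA}) and (\ref{mainB}) on $\tau$, $q$ and $m$ cannot be improved.

\begin{theo}\label{thlow}
There is an absolute constant $c>0$ such that the following holds for all $n,q,m\geq1$.
\begin{enumerate}
\item Some model with $g\leq2$ satisfies $\|\partial^m\PP_{n,q}\|_{\tv}\geq\left(c\,n\,(q+m)^2/m\right)^m$.
\item Some model with $g\leq2$ and $\chi^2\leq5$ satisfies $\|\partial^m\PP_{n,q}\|_{\tv}\geq\left(c\,n\,(q+m)\right)^m$.
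\end{enumerate}
In addition, for each $n\geq1$ there is a model with two states for which the series $\sum_kN^{-k}\partial^k\PP_{n,q}$ diverges for all $N$ and $q$.
\end{theo}

The factor $q^m$ is in fact present in every model with nonzero fluctuations; see proposition~\ref{propwick}.

\section{Particle block expansions on complex neighborhoods}\label{secP}

\subsection{Complex measures and rational functionals}

Let $\Ma_1(E_p)$ be the affine space of complex measures $z$ on $E_p$ with $z(1)=1$. We write $B(z,r)$ for its closed total variation balls, and we set
$$
U_p(r)=\bigcup_{\mu\in\Pa(E_p)}B(\mu,r),\qquad
\Omega_p=\{z\in\Ma_1(E_p)~:~z(H_{p,l})\neq0\ \mbox{ for all }p\leq l\leq n\}.
$$
The formula defining $\Phi_{p,l}$ makes sense on the open set $\Omega_p$. It maps $\Omega_p$ into $\Omega_l$, and the semigroup property is preserved.

\begin{lem}\label{lemflow}
We have $U_p(\frac1{2g})\subset\Omega_p$. For any $z,w\in U_p(\frac1{2g})$ and $p\leq l\leq n$,
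\begin{equation}\label{lip}
\|\Phi_{p,l}(z)-\Phi_{p,l}(w)\|_{\tv}\leq8g\,\|z-w\|_{\tv}
\quad\mbox{and}\quad
\|\Phi_{p,l}(z)-\eta_l\|_{\tv}\leq3\beta_{p,l}.
\end{equation}
When $z,w\in\Pa(E_p)$, the constant $8g$ can be replaced by $g\beta_{p,l}$.
\end{lem}

\begin{proof}
We drop the indices $p,l$ and set $h=\inf H$, so that $H\leq gh$. Choose $\mu\in\Pa(E_p)$ with $\|z-\mu\|_{\tv}\leq\frac1{2g}$. Then $|z-\mu|(H)\leq h/2\leq\mu(H)/2$, whence
$$
|z(H)|\geq\mu(H)/2\geq h/2\quad\mbox{and}\quad|z|(H)\leq3|z(H)| .
$$
The formula $\Phi(z)=z(H)^{-1}\int z(dx)H(x)\Phi(\delta_x)$ now gives $\|\Phi(z)\|_{\tv}\leq3$, and the second estimate in (\ref{lip}). The two Lipschitz estimates follow from the identity
\[
\Phi(z)-\Phi(w)=\frac1{z(H)}\int(z-w)(dx)\,H(x)\,[\Phi(\delta_x)-\Phi(w)].\qedhere
\]
\end{proof}

All our test functions belong to the following class, for which measurability raises no difficulty.

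\begin{defi}
We let $\Ra_p$ be the algebra of functions on $\Omega_p$ of the form
$$
f(z)=z^{\otimes r}(F)\Big/\prod_{p\leq l\leq n}z(H_{p,l})^{r_l},
$$
where $r$ and the $r_l$ are nonnegative integers, and $F$ is bounded and measurable on $E_p^r$.
\end{defi}

These functions are holomorphic along every finite dimensional affine subspace, and bounded on $U_p(\frac1{2g})$. Their derivative at any point has the form $v\mapsto v(\varphi)$, with $\varphi$ bounded and measurable. We define the transport operator $T_{p+1}:\Ra_{p+1}\to\Ra_p$ and the sampling operator $S^N:\Ra_p\to\Ra_p$ by
$$
T_{p+1}f=f\circ\Phi_{p+1},\qquad
S^Nf(z)=\int z^{\otimes N}(dx)\,f\Big(\frac1N\sum_{i=1}^N\delta_{x^i}\Big).
$$
For $0\leq a<b\leq n$ we set $K^N_{a,b}=(S^NT_{a+1})\cdots(S^NT_b)$. On probability measures, these are the transition operators of the chain $\nu^N_p$. In particular they do not increase the supremum over probability measures, and
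$$
\EE\left(f(\nu^N_n)\right)=K^N_{0,n}f(\eta_0).
$$

\subsection{A preliminary sampling formula}\label{secsample}

On a space with two points, $S^N$ is the Bernstein operator, and its expansion in $1/N$ is classical. We need bounds that are explicit in the order and independent of the state space.

\begin{prop}\label{propS}
There are linear operators $\partial^kS$ on $\Ra_p$, with $\partial^0S=I$ and $\partial^kS(1)=0$ for $k\geq1$, such that the following holds for all $m,N\geq1$, $f\in\Ra_p$ and $0<\delta\leq\frac1{2g}$. If $B(z,\delta)\subset U_p(\frac1{2g})$, then
\begin{equation}\label{Scoef}
|\partial^mSf(z)|\leq\left(100\,m/\delta^2\right)^m\sup_{B(z,\delta)}|f| .
\end{equation}
In addition,
\begin{equation}\label{Srem}
\sup_{\Pa(E_p)}|\partial^mS^Nf|\leq\left(300\,m/\delta^2\right)^m\sup_{U_p(\delta)}|f| .
\end{equation}
\end{prop}

\begin{proof}
Fix $z\in\Omega_p$. For a complex number $\epsilon$, consider the operator that adds one particle of weight $\epsilon$:
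$$
A_\epsilon f(w)=\int z(dx)\,f(w+\epsilon(\delta_x-z)).
$$
We first check that for any $w\in\Omega_p$ and $j\geq0$,
\begin{equation}\label{vanish}
(A_\epsilon-I)^jf(w)=O(\epsilon^{2j})\quad\mbox{as }\epsilon\to0 .
\end{equation}
The function
$$
u(\epsilon_1,\ldots,\epsilon_j)=\int z^{\otimes j}(dx)\,f\Big(w+\sum_{i=1}^j\epsilon_i(\delta_{x^i}-z)\Big)
$$
is holomorphic near the origin. Since $\int z(dx)(\delta_x-z)(\varphi)=0$ for every bounded measurable $\varphi$, the derivative $\partial u/\partial\epsilon_i$ vanishes on the hyperplane $\epsilon_i=0$. Hence no monomial of the Taylor series of $u$ has an exponent equal to $1$. On the other hand, $(A_\epsilon-I)^jf(w)=\sum_{J\subset[j]}(-1)^{j-|J|}u(\epsilon1_J)$, and this alternating sum only retains the monomials in which all exponents are nonzero. This proves (\ref{vanish}).

It follows that
$$
\psi_j(\epsilon)=\binom{1/\epsilon}{j}\,(A_\epsilon-I)^jf(z)
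$$
is holomorphic near $0$ and is $O(\epsilon^j)$. We define $\partial^kSf(z)$ as the coefficient of $\epsilon^k$ in $\psi_0+\cdots+\psi_m$, which is the same for all $m\geq k$. Each Taylor coefficient in $\epsilon$ of $f(z+\epsilon\sum_i(\delta_{x^i}-z))$ has the form $z^{\otimes r}(F(x,\cdot))/\prod_lz(H_{p,l})^{r_l}$, with $F$ bounded and jointly measurable. Integrating in $x$ shows that $\partial^kSf\in\Ra_p$.

We turn to (\ref{Scoef}), and assume that $|f|\leq1$ on $B(z,\delta)$. We have $\|z\|_{\tv}\leq2$ and $\|\delta_x-z\|_{\tv}\leq3$. Set $\epsilon_0=\delta/(3m)$. For $|\epsilon|\leq\epsilon_0$ and $j\leq m$, the quantity $(A_\epsilon-I)^jf(z)$ only involves values of $f$ on $B(z,\delta)$. It is holomorphic in $\epsilon$ and bounded by $3^j$. On the circle $|\epsilon|=\epsilon_0$ we have $|\binom{1/\epsilon}{j}|\leq(4m/\delta)^j/j!$, and therefore
\begin{equation}\label{circle}
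\sum_{j\leq m}|\psi_j(\epsilon)|\leq(12/\delta)^m\sum_{j\leq m}\frac{m^j}{j!}\leq(12e/\delta)^m .
\end{equation}
Cauchy's inequality gives $|\partial^mSf(z)|\leq(36e\,m/\delta^2)^m$, and $36e<100$.

To prove (\ref{Srem}), we take $z=\mu\in\Pa(E_p)$, assume that $|f|\leq1$ on $U_p(\delta)$, and set $y=100m/(\delta^2N)$. It suffices to prove that $N^{-m}|\partial^mS^Nf(\mu)|\leq3y^m$. If $N<6m/\delta$, then $y>16$, and (\ref{Scoef}) bounds this quantity by $1+\sum_{k<m}y^k\leq y^m$.

Suppose now that $N\geq6m/\delta$, that is $1/N\leq\epsilon_0/2$. With $A=A_{1/N}$ we have $S^Nf(\mu)=A^Nf(\mu)$. The binomial formula with remainder reads
\begin{equation}\label{newton}
A^Nf(\mu)=\sum_{j<m}\psi_j(1/N)+\sum_{i=0}^{N-m}\binom{N-1-i}{m-1}A^i(A-I)^mf(\mu).
\end{equation}
By (\ref{circle}) and Cauchy's inequality, the first sum differs from $\sum_{k<m}N^{-k}\partial^kSf(\mu)$ by at most
$$
(12e/\delta)^m\sum_{k\geq m}(\epsilon_0N)^{-k}\leq2y^m .
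$$
In the second sum, $A^i(A-I)^mf(\mu)$ is an average of values $(A-I)^mf(w)$ at probability measures $w$. For such a $w$, the function $\epsilon\mapsto(A_\epsilon-I)^mf(w)$ is bounded by $3^m$ on $|\epsilon|\leq\epsilon_0$. By (\ref{vanish}) and the Schwarz lemma, its modulus at $1/N$ is at most $3^m(\epsilon_0N)^{-2m}$. The binomial coefficients in (\ref{newton}) add up to $\binom Nm\leq(eN/m)^m$. The second sum is thus bounded by $(27e\,m/(\delta^2N))^m\leq y^m$, and the proposition follows.
\end{proof}

\subsection{Laurent expansions of the particle semigroup}\label{seclaurent}

Consider a product $X^N=X_1^N\cdots X_r^N$ of operators with given coefficients. We define the coefficients of $X^N$ by multiplying formal series:
\begin{equation}\label{prodcoef}
\partial^mX=\sum_{|{\bf k}|=m}\partial^{k_1}X_1\cdots\partial^{k_r}X_r ,
\end{equation}
where ${\bf k}=(k_1,\ldots,k_r)$ and $|{\bf k}|=k_1+\cdots+k_r$. For $m\geq1$ we then have
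\begin{equation}\label{prodrem}
\partial^mX^N=\sum_{|{\bf k}|=m}X^N_1\cdots X^N_{i-1}\;\partial^{k_i}X^N_i\;\partial^{k_{i+1}}X_{i+1}\cdots\partial^{k_r}X_r ,
\end{equation}
where $i$ stands for the first index with $k_i\neq0$. For $r=2$, this is obtained by expanding $X^N_2$ to order $m$, and then $X_1^N$ to order $m-k$ in the term $X_1^N\partial^kX_2$. The general case follows by induction.

This defines the operators $\partial^mK_{a,b}$ and $\partial^mK^N_{a,b}$, starting from the coefficients $\partial^kS\,T_{p+1}$ of $S^NT_{p+1}$. For $m\geq1$ they vanish on constants. We first estimate them over one period. We set
$$
\rho=1/(32g^2).
$$

\begin{lem}\label{lemperiod}
Let $(a,b)=(t_{s-1},t_s)$ with $s\in[d]$, let $m\geq1$, and let $f\in\Ra_b$ satisfy $|f|\leq1$ on $U_b(\rho)$. Then
$$
|\partial^mK^N_{a,b}f|\leq(\Lambda m/4)^m\quad\mbox{on }\Pa(E_a).
$$
If $s\geq2$, we also have $\Phi_{a,b}(U_a(\rho))\subset B(\eta_b,\rho/4)$, and
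$$
|\partial^mK_{a,b}f|\leq(\Lambda m/4)^m\quad\mbox{on }U_a(\rho).
$$
\end{lem}

\begin{proof}
We use neighborhoods adapted to the flow, so that no radius is lost in the transport steps. For $a\leq p\leq b$ and $0\leq u\leq\rho/2$, let $V_p(u)$ be the set of $z\in\Omega_p$ such that
$$
\Phi_{p,l}(z)\in U_l\left(\tfrac1{4g}+u\right)\ \mbox{ for all }p\leq l\leq b,
\quad\mbox{and}\quad\Phi_{p,b}(z)\in U_b\left(\tfrac\rho2+u\right).
$$
By construction,
$$
\Pa(E_p)\subset V_p(u)\subset U_p(\tfrac1{2g}),\qquad
\Phi_{p+1}(V_p(u))\subset V_{p+1}(u),\qquad V_b(\rho/2)\subset U_b(\rho).
$$
If $z\in V_p(u)$ and $u+u'\leq\rho/2$, then the ball $B(z,u'/(8g))$ lies in $U_p(\frac1{2g})$. By (\ref{lip}), it lies in $V_p(u+u')$.

Fix ${\bf k}=(k_a,\ldots,k_{b-1})$ with $|{\bf k}|=m$. We share the available radius in proportion to the $k_p$, by setting
$$
u_p=\frac{\rho}{2m}\sum_{a\leq l<p}k_l,\qquad
\delta_p=\frac{u_{p+1}-u_p}{8g}=\frac{k_p}{m}\,\delta,\qquad\delta=2^{-9}g^{-3}.
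$$
For any $\phi\in\Ra_{p+1}$, the above inclusions and (\ref{Scoef}) give
$$
\sup_{V_p(u_p)}|\partial^{k_p}S\,T_{p+1}\phi|\leq\left(300\,k_p/\delta_p^2\right)^{k_p}\sup_{V_{p+1}(u_{p+1})}|\phi| ,
$$
where the factor is $1$ if $k_p=0$. When $k_p\geq1$, the same quantity bounds $|\partial^{k_p}S^NT_{p+1}\phi|$ on $\Pa(E_p)$. This follows from (\ref{Srem}), since $U_p(\delta_p)\subset V_p(u_{p+1})$.

Now $u_a=0$ and $u_b=\rho/2$. Apply to $f$ the term of index ${\bf k}$ in (\ref{prodcoef}) or in (\ref{prodrem}). The result is bounded, on $V_a(0)$ and on $\Pa(E_a)$ respectively, by
$$
\prod_{p:k_p\geq1}\left(\frac{300\,m^2}{\delta^2k_p}\right)^{k_p}\leq\left(\frac{300e\,m}{\delta^2}\right)^m\frac{m!}{\prod_pk_p!}.
$$
Here we used $m^m\leq e^mm!$ and $k^k\geq k!$. By the multinomial formula, the sum over ${\bf k}$ is at most $(300e\,2^{18}g^6\tau m)^m\leq(\Lambda m/4)^m$.

Finally, let $s\geq2$ and $z\in U_a(\rho)$. Since $8g\rho=\frac1{4g}$, (\ref{lip}) gives $\Phi_{a,l}(z)\in U_l(\frac1{4g})$ for $a\leq l\leq b$. Together with (\ref{deftau}), it also gives $\|\Phi_{a,b}(z)-\eta_b\|_{\tv}\leq3/(400g^2)\leq\rho/4$. Hence $U_a(\rho)\subset V_a(0)$, which completes the proof.
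\end{proof}

The last estimate of the lemma has the same radius $\rho$ at both ends of the period. It can therefore be iterated any number of times. For $f\in\Ra_p$, we set
$$
[f]_p=\sup_{U_p(\rho)}|f-f(\eta_p)| .
$$

\begin{theo}\label{thweak}
Let $f\in\Ra_n$ and $c_k(f)=\partial^kK_{0,n}f(\eta_0)$. For any $m,N\geq1$, we have
$$
\Big|\EE\left(f(\nu^N_n)\right)-\sum_{0\leq k<m}\frac{c_k(f)}{N^k}\Big|\leq\left(\frac{\Lambda m}{N}\right)^m[f]_n .
$$
Moreover $c_0(f)=f(\eta_n)$. If $f(z)=O(\|z-\eta_n\|_{\tv}^j)$ near $\eta_n$, then $c_k(f)=0$ whenever $2k<j$.
\end{theo}

\begin{proof}
Write $K^N_{0,n}=X^N_1\cdots X^N_d$ with $X^N_s=K^N_{t_{s-1},t_s}$. Let $\phi\in\Ra_{t_s}$ and $k\geq1$. Lemma~\ref{lemperiod}, applied to $\phi-\phi(\eta_{t_s})$, gives
$$
\sup_{\Pa(E_{t_{s-1}})}|\partial^kX^N_s\phi|\leq(\Lambda k/4)^k[\phi]_{t_s}.
$$
For $s\geq2$, it also gives
$$
[\partial^kX_s\phi]_{t_{s-1}}\leq2\,(\Lambda k/4)^k[\phi]_{t_s}
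\quad\mbox{and}\quad
[\partial^0X_s\phi]_{t_{s-1}}\leq\tfrac14\,[\phi]_{t_s}.
$$
To check the last inequality, recall that $\partial^0X_s\phi=\phi\circ\Phi_{t_{s-1},t_s}$. For $w\in B(\eta_{t_s},\rho/4)$, apply the Schwarz lemma to $\zeta\mapsto\phi(\eta_{t_s}+\zeta(w-\eta_{t_s}))-\phi(\eta_{t_s})$ on the disc $|\zeta|\leq4$.

We insert these estimates in (\ref{prodrem}). Suppose that ${\bf k}$ has $r$ nonzero entries, and $l$ zero entries to the right of the first nonzero one. Its contribution is at most $2^r4^{-l}(\Lambda m/4)^m[f]_n$. Such a multi-index is determined by the list of its nonzero entries and by the number of zeros that follow each of them. Since $\sum_{l\geq0}4^{-l}=4/3$, we obtain
$$
|\partial^mK^N_{0,n}f(\eta_0)|\leq(\Lambda m/4)^m[f]_n\sum_{r=1}^m\binom{m-1}{r-1}(8/3)^r\leq(\Lambda m)^m[f]_n .
$$

For the last assertion, say that $\phi\in\Ra_p$ has order $j$ if $\phi(z)=O(\|z-\eta_p\|^j_{\tv})$ near $\eta_p$. The transport operators preserve the order, by (\ref{lip}). If $\phi$ has order $j>2k$, then (\ref{Scoef}) gives $\partial^kS\phi=O(\delta^{j-2k})$ on $B(\eta_p,\delta)$ as $\delta\to0$. Thus $\partial^kS\phi$ has order $j-2k$. By (\ref{prodcoef}), the function $\partial^kK_{0,n}f$ has order $j-2k>0$, and it vanishes at $\eta_0$.
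\end{proof}

\subsection{Correlation measures, and blocks of any size}\label{seccorr}

We apply theorem~\ref{thweak} to the correlation measures
$$
W^N_j=\EE\left((\nu^N_n-\eta_n)^{\otimes j}\right),\qquad j\geq1 .
$$
They are variants of the correlation errors of kinetic theory~\cite{pps}. The vanishing of their first derivatives corresponds to the Wick formula of~\cite{dpr}.

\begin{cor}\label{corW}
The sequence $W^N_j$ is differentiable up to any order, with $\partial^kW_j=0$ for $2k<j$. For any $j,m,N\geq1$,
\begin{equation}\label{W1}
\|\partial^mW^N_j\|_{\tv}\leq3^j(\Lambda m)^m .
\end{equation}
For $j>2m$, we also have
\begin{equation}\label{W2}
N^{-m}\|\partial^mW^N_j\|_{\tv}=\|W^N_j\|_{\tv}\leq(9\Lambda j/N)^{j/2}.
\end{equation}
\end{cor}

\begin{proof}
For $|F|\leq1$, the functional $f(z)=(z-\eta_n)^{\otimes j}(F)$ belongs to $\Ra_n$, has order $j$, and satisfies $[f]_n\leq3^j$. The estimates of theorem~\ref{thweak} are therefore uniform in $F$. By induction on $k$, the map $F\mapsto c_k(f)$ is a limit of signed measures in total variation, and hence a signed measure. This proves the first assertion, (\ref{W1}), and the equality in (\ref{W2}).

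With $k=\lceil j/2\rceil$ we have $W^N_j=N^{-k}\partial^kW^N_j$. Also $\|W^N_j\|_{\tv}\leq2^j$. Hence $\|W^N_j\|_{\tv}\leq3^j\min(1,\Lambda j/N)^k\leq3^j(\Lambda j/N)^{j/2}$.
\end{proof}

We can now prove the main theorem. Expanding $(\eta_n+(\nu^N_n-\eta_n))^{\otimes q}$ gives
\begin{equation}\label{hoeff}
\PP^N_{n,q}=\eta_n^{\otimes q}+\sum_{\emptyset\neq J\subset[q]}W^N_J\otimes\eta_n^{\otimes([q]\setminus J)},
\end{equation}
where $W^N_J$ is a copy of $W^N_{|J|}$ on the coordinates in $J$. This is Hoeffding's decomposition~\cite{hoeffding}. Its orthogonality is used in a similar way in~\cite{jlt}, for the mean field Ising model. It shows that $\PP^N_{n,q}$ is differentiable up to any order. We shall use the inequalities
\begin{equation}\label{binom}
\binom qj\leq\left(\frac{eq}{j}\right)^j\quad\mbox{and}\quad
\sum_{j\leq2m}\binom qj\leq\binom{q+2m}{2m}\leq\left(\frac{e(q+m)}{m}\right)^{2m}.
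\end{equation}

\begin{proof}[Proof of (\ref{mainA})]
Set $y=9e^2\Lambda(q+m)^2/(mN)$. Since $36e^2<300$, it suffices to bound the remainder by $(4y)^m$. In (\ref{hoeff}), we use (\ref{W1}) when $|J|\leq2m$ and (\ref{W2}) otherwise. By (\ref{binom}), this gives
$$
N^{-m}\|\partial^m\PP^N_{n,q}\|_{\tv}\leq y^m+\sum_{j>2m}\left(\frac{9e^2\Lambda q^2}{jN}\right)^{j/2}\leq y^m+\sum_{j>2m}(y/2)^{j/2}.
$$
If $y\leq1$, the right hand side is at most $y^m+2y^{m+1/2}\leq(4y)^m$. Multiplying by $N^m$ and letting $N\to\infty$, we also find that, at every order $k\geq1$,
$$
\|\partial^k\PP_{n,q}\|_{\tv}\leq\left(9e^2\Lambda(q+k)^2/k\right)^k .
$$
If $y>1$, this yields $N^{-k}\|\partial^k\PP_{n,q}\|_{\tv}\leq(ym/k)^k\leq y^mm^k/k!$ for $1\leq k<m$. The remainder is then at most $1+(ey)^m\leq(4y)^m$, by the triangle inequality.
\end{proof}

\begin{proof}[Proof of (\ref{mainB})]
Consider the model in which $E_n$ is replaced by $E_{n-1}$, and $M_n$ by the identity. We mark its objects with a hat. Then $W^N_j=\widehat W^N_jM_n^{\otimes j}$ and $\widehat g=g$, while $\widehat\beta_{p,l}=\beta_{p,l}$ for $l<n$. If $p\geq1$ and $n-p\geq2\tau+1$, the last assertion of lemma~\ref{lemflow} gives
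$$
\widehat\beta_{p,n}\leq(2g)\,(g\beta_{p+\tau,n-1})\,\beta_{p,p+\tau}\leq(20g)^{-2}.
$$
Hence $\widehat\tau\leq3\tau$ and $\widehat\Lambda\leq3\Lambda$.

By Minkowski's inequality, $\|\Theta M_n^{\otimes j}\|_2\leq\chi^j\|\Theta\|_{\tv}$ for any signed measure $\Theta$ on $E_{n-1}^j$. Set $\Lambda'=27\chi^2\Lambda$. Corollary~\ref{corW} for the modified model gives
$$
N^{-m}\|\partial^mW^N_j\|_2\leq
\begin{cases}(\Lambda'm/N)^m&\mbox{if }j\leq2m,\\ (\Lambda'j/N)^{j/2}&\mbox{if }j>2m.\end{cases}
$$
The measure $W^N_j$ vanishes when any one of its variables is integrated out, and so do its derivatives and remainders. The terms of $\partial^m\PP^N_{n,q}$ coming from different sets $J$ in (\ref{hoeff}) therefore have orthogonal densities. By (\ref{binom}),
$$
N^{-2m}\|\partial^m\PP^N_{n,q}\|^2_2\leq\left(\frac{e\Lambda'(q+m)}{N}\right)^{2m}+\sum_{j>2m}\left(\frac{e\Lambda'q}{N}\right)^j .
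$$
Set $y=2e\Lambda'(q+m)/N$. If $N\geq2e\Lambda'q$, the series is at most the first term, and we get $N^{-m}\|\partial^m\PP^N_{n,q}\|_2\leq y^m$. Letting $N\to\infty$ gives $\|\partial^k\PP_{n,q}\|_{\tv}\leq(2e\Lambda'(q+k))^k$ for every $k$.

If $N<2e\Lambda'q$, then $y>1$, and the remainder has total variation at most $1+\sum_{k<m}y^k\leq(2y)^m$. Since $2e\Lambda'\leq150\chi^2\Lambda$, this completes the proof of theorem~\ref{thP}.
\end{proof}

\section{Cluster methods for unnormalized particle measures}\label{secQ}

This section proves theorem~\ref{thQ}. We rewrite the forest polynomial as a sum over families of disjoint connected objects, and show that these objects have small total weight.

\subsection{A cumulant formula}

Let $L\subset[q]$ be nonempty, and let $\sigma$ be a partition of $L$ into $|\sigma|$ classes. We denote by $D_\sigma$ the deterministic Markov transition on $E_p^L$ that overwrites each coordinate with the coordinate of smallest index in its class. We set
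$$
C_L=\sum_\sigma(-1)^{|\sigma|-1}(|\sigma|-1)!\,D_\sigma
\quad\mbox{and}\quad
D(\epsilon)=\sum_\pi\,\bigotimes_{L\in\pi}\epsilon^{|L|-1}C_L ,
$$
where $\pi$ ranges over the partitions of $[q]$. Notice that $C_L=I$ when $|L|=1$.

\begin{lem}\label{lemcum}
We have $\QQ^N_{n,q}=\gamma_n(1)^q\,\Xi(1/N)$, with the polynomial
\begin{equation}\label{Xi}
\Xi(\epsilon)=\eta_0^{\otimes q}D(\epsilon)\,\Qo_1^{\otimes q}D(\epsilon)\cdots\Qo_n^{\otimes q}D(\epsilon).
\end{equation}
In addition, $\|C_L\|\leq e^{l-1}(l-1)!$ when $|L|=l$.
\end{lem}

\begin{proof}
Let $\mu^N$ be the empirical measure of $N$ independent samples from $\mu$. The joint cumulant of the variables $\mu^N(f_i)$, $i\in L$, equals $N^{1-|L|}\mu^{\otimes L}C_L(\otimes_{i\in L}f_i)$. The moment-cumulant formula thus gives $\EE((\mu^N)^{\otimes q})=\mu^{\otimes q}D(1/N)$. We now argue as in~\cite{dpr}. Since $\gamma^N_p(1)\nu^N_p=\gamma^N_{p-1}Q_p$, the conditional expectation of $(\gamma^N_p)^{\otimes q}$ given the past is $(\gamma^N_{p-1})^{\otimes q}Q_p^{\otimes q}D(1/N)$. The first assertion follows by induction.

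Next, $\sum_\sigma(|\sigma|-1)!$ counts the maps from $L$ onto an initial segment of $[l]$ that send $\min L$ to $1$. It is at most $l^{l-1}\leq e^{l-1}(l-1)!$.
\end{proof}

We shall separate the part of each coordinate that remembers the past by means of the complementary projections
$$
\Pi_p(x,dy)=H_{p,n}(x)\,\eta_p(dy)\quad\mbox{and}\quad\Pi_p^\perp=I-\Pi_p .
$$
Since $\eta_p(H_{p,l})=1$, we have
\begin{equation}\label{proj}
\Pi_p\Qo_{p,l}=\Qo_{p,l}\Pi_l,\qquad\eta_p\Pi_p^\perp=0,\qquad
\|\Qo_{p,l}\|\leq g,\qquad\|\Pi_p\|,\,\|\Pi^\perp_p\|\leq2g .
\end{equation}
For $(a,b)=(t_{s-1},t_s)$ with $s\geq2$, the identity $\delta_x\Qo_{a,b}\Pi_b^\perp=H_{a,b}(x)(\Phi_{a,b}(\delta_x)-\eta_b)\Pi_b^\perp$ gives
\begin{equation}\label{memory}
\|\Qo_{a,b}\Pi^\perp_b\|\leq2g^2\beta_{a,b}\leq1/200 .
\end{equation}

\subsection{Sites, bonds and polymers}

We set $I_1=\{0,\ldots,t_1\}$, and $I_s=\{t_{s-1}+1,\ldots,t_s\}$ for $2\leq s\leq d$. These sets have at most $2\tau$ elements.

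\begin{defi}
The set of sites is $\Sa=[q]\times[d]$. The site $(i,s)$ stands for the coordinate $i$ during the times $I_s$. There are two kinds of bonds $\alpha$, each with a support $\overline\alpha\subset\Sa$.
\begin{itemize}
\item A coalescence bond is a pair $(p,L)$, with $0\leq p\leq n$, $L\subset[q]$ and $|L|\geq2$. Its support is $L\times\{s\}$, where $p\in I_s$.
\item One memory bond starts from each site $(i,s)$. Its support is $\{(i,s),(i,s+1)\}\cap\Sa$. It is called terminal if $s=d$.
\end{itemize}
Two bonds are adjacent if their supports meet. A polymer $\Gamma$ is a nonempty connected set of bonds, and $\overline\Gamma$ is the union of their supports. It is open if it contains a terminal bond, and closed otherwise.
\end{defi}

In (\ref{Xi}), insert the identity $(\Pi_{t_s}+\Pi^\perp_{t_s})^{\otimes q}$ after the factor $D(\epsilon)$ of time $t_s$, for each $s\in[d]$, and expand all the sums. The resulting terms are indexed by sets of bonds. A bond $(p,L)$ records a factor $\epsilon^{|L|-1}C_L$ at time $p$. A memory bond starting from $(i,s)$ records the choice of $\Pi^\perp_{t_s}$ on the coordinate $i$, and its absence records the choice of $\Pi_{t_s}$. We give the value zero to a set containing two distinct bonds $(p,L)$ and $(p,L')$ with $L\cap L'\neq\emptyset$. Two such bonds are always in the same connected component.

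The operator $\Pi_{t_s}$ has rank one. On the coordinate $i$, it ends the site $(i,s)$ by integrating the function $H_{t_s,n}$, and it starts the site $(i,s+1)$ afresh from $\eta_{t_s}$. For $s=d$, it leaves a factor $\eta_n$ on that coordinate. Consequently, the iterated integral attached to a set of bonds factorizes over its connected components. A site that meets no bond contributes the factor $\eta_{t_{s-1}}\Qo_{t_{s-1},t_s}(H_{t_s,n})=1$.

We write $w(\Gamma)$ for the factor attached to a polymer $\Gamma$. It is a complex number if $\Gamma$ is closed. If $\Gamma$ is open, it is a measure in the coordinates of its terminal bonds, and it has null mass because $\Pi^\perp_n(1)=0$. We have obtained the formula
\begin{equation}\label{polymer}
\Xi(\epsilon)=\sum_{\{\Gamma_1,\ldots,\Gamma_r\}}w(\Gamma_1)\otimes\cdots\otimes w(\Gamma_r)\otimes\eta_n^{\otimes J}.
\end{equation}
The sum is over all families of polymers with pairwise disjoint supports, including the empty family, and $J$ is the set of coordinates without a terminal bond.

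\begin{lem}\label{lemsmall}
For any complex $\epsilon$ with $|\epsilon|\leq1/(\Lambda q)$ and any site $v$, we have
$$
\sum_{\Gamma:\,v\in\overline\Gamma}2^{|\overline\Gamma|}\,\|w(\Gamma)\|_{\tv}\leq\frac{\Lambda q|\epsilon|}{2}.
$$
\end{lem}

\begin{proof}
We first bound one weight. Suppose that $w(\Gamma)\neq0$, and consider a site $(i,s)\in\overline\Gamma$ that lies in exactly $j$ coalescence bonds of $\Gamma$.

If $j\geq1$, we use the fact that operators acting on different coordinates commute. The operators $\Qo_p$ of this site can then be grouped into at most $j+1$ operators $\Qo_{p,l}$. By (\ref{proj}), these operators and the final projection contribute at most $2g^{j+2}\leq(400g^3)^j/200$ to the norm.

If $j=0$, the site carries the operator $\Qo_{t_{s-1},t_s}$ between two projections, and at least one of them is of type $\Pi^\perp$. (For $s=1$ we write $\eta_0=\eta_0\Pi_0$.) By (\ref{proj}), both must be of type $\Pi^\perp$, since $w(\Gamma)\neq0$. Thus $s\geq2$, and by (\ref{memory}) the site contributes at most $1/200$.

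There are at most $|\overline\Gamma|$ memory bonds in $\Gamma$. Using lemma~\ref{lemcum}, we conclude that $\|w(\Gamma)\|_{\tv}\leq\prod_{\alpha\in\Gamma}\omega_\alpha$, where $\omega_\alpha=1/200$ for a memory bond and
$$
\omega_{(p,L)}=(400g^3)^{l}\,(e|\epsilon|)^{l-1}(l-1)!\quad\mbox{with}\quad l=|L| .
$$
The discussion also shows that a site of $\overline\Gamma$ with smallest $s$ has $j\geq1$. Each nonzero weight is therefore a monomial in $\epsilon$ of degree at least one, and it suffices to prove the lemma for $|\epsilon|=1/(\Lambda q)$.

In that case, using $l\leq2(l-1)$ and $1200^2e\leq2^{22}$, we get for each site $v$
\begin{equation}\label{crit}
\sum_{\alpha:\,v\in\overline\alpha}3^{|\overline\alpha|}\omega_\alpha\leq\frac{18}{200}+2\tau\sum_{l\geq2}\left(2^{22}g^6q|\epsilon|\right)^{l-1}\leq\frac1{10}.
\end{equation}
For $k\geq0$ we set
$$
u_k=1+\max_v\sum_{\Gamma:\,v\in\overline\Gamma,\,|\Gamma|\leq k}\ \prod_{\alpha\in\Gamma}2^{|\overline\alpha|}\omega_\alpha .
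$$
Take a polymer with at most $k+1$ bonds whose support contains $v$, and remove the bonds that contain $v$. The remaining components have at most $k$ bonds and have disjoint supports. Each of them contains a site $v'$ of some removed bond $\alpha$, and we attach it to one such pair $(\alpha,v')$. Distinct components are attached to distinct pairs, so that
$$
u_{k+1}\leq\max_v\prod_{\alpha:\,v\in\overline\alpha}\left(1+(2u_k)^{|\overline\alpha|}\omega_\alpha\right).
$$
We have $u_0=1$, and by (\ref{crit}), $u_k\leq3/2$ implies $u_{k+1}\leq e^{1/10}\leq3/2$. Since $|\overline\Gamma|\leq\sum_{\alpha\in\Gamma}|\overline\alpha|$, the sum in the lemma is at most $\sup_ku_k-1\leq1/2$.
\end{proof}

\subsection{An inductive method for summing polymers}

The induction on volumes below is the classical one for polymer models~\cite{gk,dob}.

\begin{proof}[Proof of theorem~\ref{thQ}]
Let $|\epsilon|\leq1/(\Lambda q)$. For $Y\subset\Sa$, let $Z(Y)$ be the sum of the products $w(\Gamma_1)\cdots w(\Gamma_r)$ over all families of closed polymers with disjoint supports contained in $Y$. Thus $Z(\emptyset)=1$. We claim that
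\begin{equation}\label{ratio}
Z(Y)\neq0\quad\mbox{and}\quad\left|\frac{Z(Y)}{Z(Y\setminus\{v\})}-1\right|\leq\frac14\quad\mbox{for all }v\in Y .
\end{equation}
Indeed, we have
$$
Z(Y)=Z(Y\setminus\{v\})+\sum_{\Gamma\ {\rm closed}:\ v\in\overline\Gamma\subset Y}w(\Gamma)\,Z(Y\setminus\overline\Gamma).
$$
If (\ref{ratio}) holds for the proper subsets of $Y$, then $|Z(Y\setminus\overline\Gamma)|\leq2^{|\overline\Gamma|-1}|Z(Y\setminus\{v\})|$. Lemma~\ref{lemsmall} then gives (\ref{ratio}) for $Y$.

Remove the $qd$ sites one at a time, and add the principal logarithms of the ratios in (\ref{ratio}). This gives $Z(\Sa)=e^{a(\epsilon)}$, where $a$ is holomorphic, real on the real axis, and satisfies
$$
a(0)=0\quad\mbox{and}\quad|a(\epsilon)|\leq qd/2\leq nq/\tau .
$$
Cauchy's inequality gives the stated bound on its Taylor coefficients $a_k$.

Open polymers have null mass, so (\ref{polymer}) shows that $\Xi(\epsilon)$ has mass $Z(\Sa)$. The function $\theta(\epsilon)=\Xi(\epsilon)/Z(\Sa)$ is thus holomorphic, with unit mass, and $\theta(0)=\eta_n^{\otimes q}$. In (\ref{polymer}), fix the open polymers and sum over the closed ones. This produces a factor $Z(\Sa\setminus Y)$, where $Y$ is the union of the supports of the open polymers. By (\ref{ratio}), we have $|Z(\Sa\setminus Y)|\leq2^{|Y|}|Z(\Sa)|$. Every open polymer contains one of the $q$ sites $(i,d)$, so that lemma~\ref{lemsmall} gives
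$$
\|\theta(\epsilon)\|_{\tv}\leq\prod_{\Gamma\ {\rm open}}\left(1+2^{|\overline\Gamma|}\|w(\Gamma)\|_{\tv}\right)\leq\exp\left(\Lambda q^2|\epsilon|/2\right).
$$
On the circle $|\epsilon|=k/(\Lambda q(q+k))$, the right hand side is at most $e^{k/2}\leq2^k$. Cauchy's inequality gives the stated bound on the Taylor coefficients $\theta_k$. Both Taylor series converge absolutely for $|\epsilon|<1/(\Lambda q)$, and (\ref{mainQ}) follows from lemma~\ref{lemcum}.
\end{proof}

\section{Lower bounds, and propagation of chaos}\label{seclow}

\subsection{A Wick type lower bound}

For a measurable set $A\subset E_n$, we set
$$
Y_N=\sqrt N\left(\nu^N_n(A)-\eta_n(A)\right)\quad\mbox{and}\quad
\sigma^2(A)=\sum_{0\leq p<n}\eta_p\left(\left[\Qo_{p,n}(1_A-\eta_n(A))\right]^2\right).
$$
We use the central limit theorem of~\cite[Chapter 9]{fk}. It states that for any bounded measurable $\varphi$ with $\eta_l(\varphi)=0$, the variable $\sqrt N\eta^N_l(\varphi)$ converges in law to a centered Gaussian with variance $\sum_{p\leq l}\eta_p([\Qo_{p,l}\varphi]^2)$. With $\varphi=\Qo_n(1_A-\eta_n(A))$, we have $Y_N=\sqrt N\eta^N_{n-1}(\varphi)/\eta^N_{n-1}(H_{n-1,n})$, and the denominator tends to $1$ in probability. Hence $Y_N$ converges in law to a centered Gaussian with variance $\sigma^2(A)$.

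\begin{prop}\label{propwick}
For any model, any measurable set $A$, any $m\geq1$ and any $q\geq2m$, we have
$$
\|\partial^m\PP_{n,q}\|_{\tv}\geq\left(\sigma^2(A)\,q/30\right)^m .
$$
If $\sigma^2(A)>0$, there are constants $c_m>0$ and $N_m$, depending on the model and on $n$, such that $\|\partial^m\PP^N_{n,q}\|_{\tv}\geq c_mq^m$ for all $N\geq N_m$ and all $2m\leq q\leq N$.
\end{prop}

\begin{proof}
Let $r=\lfloor q/(2m)\rfloor\geq q/(4m)$, and define on $E_n^r$ the function
$$
F_0(x^1,\ldots,x^r)=e^{-1/2}\,\mathrm{Im}\prod_{j=1}^r\left(1+\frac{\mathrm{i}}{\sqrt r}\left(1_A(x^j)-\eta_n(A)\right)\right).
$$
Then $|F_0|\leq1$. Moreover $z^{\otimes r}(F_0)=\phi(z(A)-\eta_n(A))$, where $\phi$ is the polynomial given for real $u$ by $\phi(u)=e^{-1/2}\,\mathrm{Im}(1+\mathrm{i}u/\sqrt r)^r$. It satisfies $\phi(0)=0$ and $\phi'(0)=\sqrt{r/e}$.

Let $F=F_0^{\otimes2m}$, seen as a function of the first $2mr$ coordinates of $E_n^q$. The functional $z\mapsto z^{\otimes q}(F)$ vanishes to order $2m$ at $\eta_n$. By theorem~\ref{thweak}, $\partial^k\PP_{n,q}(F)=0$ for $k<m$, so that
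$$
\partial^m\PP^N_{n,q}(F)=N^m\,\EE\left(\phi(Y_N/\sqrt N)^{2m}\right).
$$
Fatou's lemma gives $\partial^m\PP_{n,q}(F)\geq(2m-1)!!\,(r\sigma^2(A)/e)^m$. The first assertion follows from $(2m-1)!!\geq(m/e)^m$ and $4e^2<30$.

For real $|u|\leq1/\sqrt r$, we have
$$
|\phi(u)|\geq e^{-1/2}\sin\left(r\arctan(|u|/\sqrt r)\right)\geq\sqrt r\,|u|/4 .
$$
Since $r\leq N$, this gives $\partial^m\PP^N_{n,q}(F)\geq(r/16)^m\,\EE(Y_N^{2m}1_{|Y_N|\leq1})$. The last expectation does not depend on $q$, and it has a positive limit when $\sigma^2(A)>0$.
\end{proof}

\subsection{Some extremal models}

We need the following theorem of P\'olya (see~\cite{az}). If $P$ is a monic polynomial of degree $k\geq1$ and $t>0$, then the set $\{y\in\RR:|P(y)|\leq t^k\}$ has Lebesgue measure at most $4t$.

\begin{proof}[Proof of theorem~\ref{thlow}]
In all the models below, every transition $M_p$ is the identity.

Suppose first that $q\geq2m$, so that $q\geq\frac23(q+m)$, and take $G_p=1$. For the first assertion, let $\eta_0$ be the uniform law on $[0,1]$. Almost surely, $q$ particles are pairwise distinct at time $n$ if and only if their ancestral lines never merge. This event has probability $\prod_{i<q}(1-i/N)^n$. At least $\lfloor q/2\rfloor\geq q/3$ of the integers $i<q$ are at least $q/2$. The coefficient of $N^{-m}$ therefore has absolute value at least
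$$
\binom{n\lfloor q/2\rfloor}{m}\left(\frac q2\right)^m\geq\left(\frac{nq^2}{6m}\right)^m .
$$
For the second assertion, let $\eta_0$ be uniform on $\{1,2\}$. Then $\chi^2=2$ and $\sigma^2(\{1\})=n/4$, and proposition~\ref{propwick} gives the lower bound $(nq/120)^m$.

Suppose now that $q<2m$, so that $q+m\leq3m$. The measure $\partial^m\PP_{n,1}$ is a marginal of $\partial^m\PP_{n,q}$. Both assertions will follow if we find a model with $g\leq2$, $\chi^2\leq5$ and
\begin{equation}\label{factorial}
\|\partial^m\PP_{n,1}\|_{\tv}\geq\left(nm/40^3\right)^m .
\end{equation}
Take $E_p=\{1,2\}$, $G_p=1$ for $p<n-1$, and $G_{n-1}(i)=i$. Then $g=2$. We identify a measure of unit mass with the weight it gives to the point $1$, and we start from $\eta_0=x\in[1/3,2/3]$. Then $\eta_n=f(x)$ with $f(x)=x/(2-x)\in[1/5,1/2]$, so that $\chi^2\leq5$. Furthermore,
$$
\PP^N_{n,1}(\{1\})=(S^N)^nf(x).
$$
The $j$-th central moment of a mean of $N$ Bernoulli variables with parameter $x$ is a polynomial in $x$ and $1/N$. It has degree at most $j$ in $x$, and it is divisible by $N^{-\lceil j/2\rceil}$. For $j=2k$, its leading term is $(2k-1)!!\,(x(1-x)/N)^k$. By Taylor's formula, $\partial^kS$ is therefore a differential operator of order $2k$. Its $j$-th coefficient is a polynomial of degree at most $j$, and its top coefficient is $(x(1-x)/2)^k/k!$. The degree property is stable under composition, so (\ref{prodcoef}) gives
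$$
\partial^m\PP_{n,1}(\{1\})=\sum_{j\leq2m}b_j(x)f^{(j)}(x),\qquad\deg b_j\leq j,\qquad b_{2m}(x)=\frac{(nx(1-x)/2)^m}{m!}.
$$
We change variables to $y=1/(2-x)\in[3/5,3/4]$. Then $x=2-1/y$, $f=2y-1$, and $f^{(j)}=2\,j!\,y^{j+1}$ for $j\geq1$. The sum above is thus a polynomial $P_m(y)$ of degree $2m+1$. Its leading coefficient is
$$
2\,(2m)!\,b_{2m}(2)=2\,(-n)^m\,(2m)!/m! ,
$$
which is at least $(nm)^m$ in absolute value. By P\'olya's theorem, the set
$$
\mathcal{Y}_m=\left\{y\in\RR~:~|P_m(y)|\leq(nm)^m\,40^{-2m-1}\right\}
$$
has measure at most $1/10$. The interval $[3/5,3/4]$ has length $3/20$. It therefore contains a point outside $\mathcal{Y}_m$, and (\ref{factorial}) holds for the corresponding $x$.

By Fatou's lemma, the set $\liminf_m\mathcal{Y}_m$ also has measure at most $1/10$. Hence there is a single $x$ for which (\ref{factorial}) holds for infinitely many $m$. For this model, the sequence $N^{-m}\|\partial^m\PP_{n,q}\|_{\tv}$, $m\geq1$, is unbounded for all $N$ and $q$.
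\end{proof}

\subsection{Propagation of chaos type estimates}

The following estimates are consequences of the main theorems. For stable models, $\Lambda$ is bounded in $n$.

\begin{itemize}
\item Although the forest series may diverge, it determines the law of a macroscopic block up to an exponentially small error. Take $m=\lfloor N/(4000\Lambda)\rfloor$ in (\ref{mainA}). For any $1\leq q\leq m$, and without condition $(M)$, we get
$$
\Big\|\PP^N_{n,q}-\sum_{0\leq k<m}\frac1{N^k}\,\partial^k\PP_{n,q}\Big\|_{\tv}\leq(3/10)^m\leq e^{-m}.
$$

\item Assume $(M)$, and suppose that $\sigma^2(A)>0$ for some set $A$. By (\ref{mainB}) and proposition~\ref{propwick}, for $N\geq N_1$ and all $2\leq q\leq N$,
$$
c_1\,\frac qN\leq\left\|\PP^N_{n,q}-\eta_n^{\otimes q}\right\|_{\tv}\leq600\,\chi^2\Lambda\,\frac qN .
$$
Thus a block of size $q=q(N)$ is asymptotically an independent sample from $\eta_n$, in total variation, if and only if $q=o(N)$. In the same way, for each fixed $m$ and large $N$, the remainder of order $m$ has exact order $(q/N)^m$ on the whole range $2m\leq q\leq N$.

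\item Under $(M)$, the relative entropy satisfies, for all $1\leq q\leq N$,
$$
\mathrm{Ent}\left(\PP^N_{n,q}\,|\,\eta_n^{\otimes q}\right)\leq\left(600\,\chi^2\Lambda\,q/N\right)^2 .
$$
Indeed, the entropy is at most $\|\PP^N_{n,q}-\eta_n^{\otimes q}\|_2^2$, so theorem~\ref{thP} settles the case $N\geq150\chi^2\Lambda q$. In the opposite case, set $\varphi(x,x')=\int\kappa(x,y)\kappa(x',y)\eta_n(dy)\leq\chi^2$. Convexity of the entropy and (\ref{W1}) for the modified model of section~\ref{seccorr} give
$$
\mathrm{Ent}\left(\PP^N_{n,q}\,|\,\eta_n^{\otimes q}\right)\leq q\,\EE\|\nu^N_n-\eta_n\|_2^2=q\,\widehat W^N_2(\varphi)\leq27\,\chi^2\Lambda\,q/N .
$$
This is smaller than the stated bound, because $150\chi^2\Lambda q/N>1$.

\item Taking total masses in (\ref{mainQ}) describes the moments of the particle normalizing constant. For any $m\geq1$ and $N\geq2\Lambda q$,
$$
\Big|\log\EE\left(\left(\gamma^N_n(1)/\gamma_n(1)\right)^q\right)-\sum_{1\leq k<m}\frac{a_k}{N^k}\Big|\leq\frac{2nq}{\tau}\left(\frac{\Lambda q}{N}\right)^m ,
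$$
and (\ref{Xi}) gives $a_1=\binom q2\sum_{p<n}(\eta_p(H_{p,n}^2)-1)$. For a stable model and fixed $q$, the forests with fewer than $m$ coalescences therefore determine these moments, up to a factor $1+o(1)$, for all horizons $n=o(N^m)$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{az} M. Aigner, G. M. Ziegler. {\em Proofs from THE BOOK}, chapter ``A theorem of P\'olya on polynomials''. Springer.

\bibitem{al} M. Arnese, D. Lacker. Sharp propagation of chaos for mean field Langevin dynamics, control, and games. arXiv:2603.10988 (2026).

\bibitem{bdd} J. B\'erard, P. Del Moral, A. Doucet. A lognormal central limit theorem for particle approximations of normalizing constants. {\em Electron. J. Probab.} 19 (2014).

\bibitem{cdg} F. C\'erou, P. Del Moral, A. Guyader. A nonasymptotic theorem for unnormalized Feynman-Kac particle models. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} 47 (2011).

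\bibitem{cdj} H. P. Chan, P. Del Moral, A. Jasra. A sharp first order analysis of Feynman-Kac particle models. arXiv:1411.3800 (2014).

\bibitem{cst} J.-F. Chassagneux, L. Szpruch, A. Tse. Weak quantitative propagation of chaos via differential calculus on the space of measures. {\em Ann. Appl. Probab.} 32 (2022).

\bibitem{fk} P. Del Moral. {\em Feynman-Kac Formulae: Genealogical and Interacting Particle Systems with Applications}. Springer (2004).

\bibitem{ddp} P. Del Moral, A. Doucet, G. W. Peters. Sharp propagation of chaos estimates for Feynman-Kac particle models. {\em Theory Probab. Appl.} 51 (2007).

\bibitem{dkp} P. Del Moral, R. Kohn, F. Patras. On particle Gibbs Markov chain Monte Carlo models. arXiv:1404.5733 (2014).

\bibitem{dpr} P. Del Moral, F. Patras, S. Rubenthaler. Coalescent tree based functional representations for some Feynman-Kac particle models. arXiv:math/0607453 (2006). Published as: Tree based functional expansions for Feynman-Kac particle models, {\em Ann. Appl. Probab.} 19 (2009). Theorem numbers refer to the preprint.

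\bibitem{dob} R. L. Dobrushin. Estimates of semi-invariants for the Ising model at low temperatures. {\em Amer. Math. Soc. Transl. Ser. 2} 177 (1996).

\bibitem{gk} C. Gruber, H. Kunz. General properties of polymer systems. {\em Comm. Math. Phys.} 22 (1971).

\bibitem{hr} E. Hess-Childs, K. Rowan. Higher-order propagation of chaos in $L^2$ for interacting diffusions. arXiv:2310.09654 (2023).

\bibitem{hoeffding} W. Hoeffding. A class of statistics with asymptotically normal distribution. {\em Ann. Math. Statist.} 19 (1948).

\bibitem{jlt} J. Jalowy, M. L\"owe, S. Terveer. The speed of convergence for propagation of chaos in the mean-field Ising model. arXiv:2611.17911 (2026).

\bibitem{klsv} J. Karjalainen, A. Lee, S. S. Singh, M. Vihola. On the forgetting of particle filters. arXiv:2309.08517 (2023).

\bibitem{kp} R. Koteck\'y, D. Preiss. Cluster expansion for abstract polymer models. {\em Comm. Math. Phys.} 103 (1986).

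\bibitem{lacker} D. Lacker. Hierarchies, entropy, and quantitative propagation of chaos for mean field diffusions. {\em Probab. Math. Phys.} 4 (2023).

\bibitem{llf} D. Lacker, L. Le Flem. Sharp uniform-in-time propagation of chaos. {\em Probab. Theory Related Fields} 187 (2023).

\bibitem{pps} T. Paul, M. Pulvirenti, S. Simonella. On the size of chaos in the mean field dynamics. {\em Arch. Ration. Mech. Anal.} 231 (2019).

\bibitem{rugh} H. H. Rugh. Cones and gauges in complex spaces: spectral gaps and complex Perron-Frobenius theory. {\em Ann. of Math.} 171 (2010).

\bibitem{wl} N. Whiteley, A. Lee. Twisted particle filters. {\em Ann. Statist.} 42 (2014).

\end{thebibliography}

\end{document}
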